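# Piecewise interpretations through charts: a short proof that they form a bicategory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zayton proved that many-sorted first-order theories, piecewise interpretations and $i$-morphisms form a bicategory, and that taking models is a locally faithful pseudofunctor. He also showed that theories with finitely many sorts are biequivalent to single-sorted theories. We give a short, self-contained proof of all three statements, for the same operations and with no added hypotheses. We let an interpretation be realised by any functor with suitable coordinate charts. Composition of interpretations is then realised by composition of functors, and the associator by an identity transformation. No calculus of iterated translations and no pentagon chase are needed.

## 1. Introduction

A piecewise interpretation represents each sort by a definable quotient of a finite disjoint union of definable sets. The notion is due to Visser [V1, V2]. The following theorem is due to Zayton [Z, §§3.4 and 4]. Its terms are defined below.

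**Theorem.**

**(a)** *Theories, piecewise interpretations and $i$-morphisms, the last two taken up to provable equivalence, form a bicategory $\mathrm{Th}^{\mathrm{pw}}$ under the operations (O1)–(O5) of Section 2.*

**(b)** *The assignments $T\mapsto\mathrm{Mod}(T)$, $f\mapsto f^*$, $\eta\mapsto\eta^*$ form a locally faithful contravariant pseudofunctor $\mathrm{Th}^{\mathrm{pw}}\to\mathbf{CAT}$.*

**(c)** *The inclusion of the full sub-bicategory of single-sorted theories into that of theories with finitely many sorts is a biequivalence. A quasi-inverse sends $T$ to its unification $T^u$, and $f:S\to T$ to $r_T\circ(f\circ d_S)$.*

### Previous work

For interpretations without pieces, D'Arienzo, Pagano and McInnis [DPM] construct a bicategory of coherent theories, in which the associators are trivial. Kamsma [K] defines a strict 2-category of single-sorted relational positive theories and omits the verification as lengthy. Barrett and Halvorson [BH] proved that $T$ and $T^u$ are Morita equivalent.

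The only proof of the Theorem that we know is Zayton's. It first attaches to each interpretation $f$ a functor $f^*$, defined by a quotient construction. It then takes five further steps:

1. It compares the translations $\varphi_{g\circ f}$ and $(\varphi_f)_g$ by a series of inductions on formulas [Z, Appendix A].
2. It constructs an isomorphism $(g\circ f)^*\cong f^*g^*$ between a quotient and an iterated quotient.
3. It checks syntactically that the associator is an $i$-isomorphism.
4. It checks on elements that the isomorphisms of step 2 are compatible with associators and unitors.
5. It proves a theorem reflecting the bicategory axioms along locally faithful pseudofunctors [Z, Appendix B], following an idea in [L, §2.4].

### What is new

Our contribution is the proof. We use all realisations of an interpretation by charts, of which $f^*$ is only one. Unlike the functors $f^*$, realisations are closed under composition. The two bracketings of a triple composite give *the same functor with the same charts*, differently indexed (Lemma 4).

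Steps 1, 3 and 5 then become unnecessary. The isomorphism in step 2 is simply the realisation of an identity 2-cell, and step 4 follows from uniqueness of such realisations. The whole proof contains one induction on formulas. It assumes only basic first-order semantics, including soundness and completeness, and the fact that $\mathbf{CAT}$ is a strict 2-category.

Coordinate maps are classical for ordinary interpretations of structures; see [AZ], [H, §5.3] and [DM]. Lemma 1 is the piecewise form of the reduction theorem in [H]. Lemmas 1–3 have counterparts in [Z] for the particular functor $f^*$, and we follow [Z] in testing equality of 2-cells on models. Keeping all choices of a construction in place of one is in the spirit of Makkai's anafunctors [M]. No result from these sources is assumed.

## 2. Definitions

Signatures are many-sorted and relational, and may be infinite. The equality symbols count as relation symbols. Structures have non-empty sorts and true equality. Theories are deductively closed and need not be consistent. The category $\mathrm{Mod}(T)$ consists of the models of $T$ and elementary embeddings.

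A formula comes with a list of distinct variables that includes its free variables. Single letters may denote finite tuples, including the empty tuple. The definitions below are those of [Z]. The conventions there on the names and order of variables only select representatives of the equivalence classes, so we suppress them.

### Interpretations

A *translation* $f$ from the language of $S$ to that of $T$ consists of:

- for each sort $\sigma$, a non-empty hereditarily finite set $P^f_\sigma$ of *pieces*;
- for each $k\in P^f_\sigma$, a finite list $\sigma_f^k$ of sorts of $T$ and a *domain formula* $D_f^k$ in variables of those sorts;
- for each relation symbol $R$ of arity $\bar\sigma=(\sigma_1,\dots,\sigma_n)$ and each $\bar k\in P^f_{\bar\sigma}:=\prod_iP^f_{\sigma_i}$, a formula $R_f^{\bar k}(u_1,\dots,u_n)$, where $u_i$ has sorts $(\sigma_i)_f^{k_i}$.

We omit $\sigma$ from the notation where possible. Write $E_f^{k,l}$ for the formula assigned to equality, and put $D_f^{\bar k}=\bigwedge_iD_f^{k_i}(u_i)$.

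For a formula $\varphi(x_1,\dots,x_n)$ and pieces $\bar k$ for its variables, define $\varphi_f^{\bar k}(u_1,\dots,u_n)$ recursively. The atom $R(x_{i_1},\dots,x_{i_m})$ becomes $R_f^{k_{i_1},\dots,k_{i_m}}(u_{i_1},\dots,u_{i_m})$. Connectives and truth values are kept, and
$$(\forall y\,\psi)_f^{\bar k}=\bigwedge_l\forall v\,\bigl(D_f^l(v)\to\psi_f^{\bar k,l}\bigr),$$
where $l$ ranges over the pieces for the sort of $y$.

The translation is a *(piecewise) interpretation* $f:S\to T$ if $T\vdash\varphi_f$ for every sentence $\varphi\in S$. Two translations are *equivalent* if they have the same pieces and sort lists, and $T$ proves that their domain formulas agree and that their relation formulas agree on those domains.

### $i$-morphisms

Let $f,g:S\to T$. An *$i$-morphism* $\eta:f\Rightarrow g$ is a family of formulas $\eta^{k,l}(x,y)$, for each sort $\sigma$ and $k\in P^f_\sigma$, $l\in P^g_\sigma$, such that $T$ proves:

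- **(i1)** $\eta^{k,l}(x,y)\to D_f^k(x)\wedge D_g^l(y)$;
- **(i2)** $\eta^{k,l}(x,y)\wedge D_f^{k'}(x')\wedge D_g^{l'}(y')\wedge E_f^{k,k'}(x,x')\wedge E_g^{l,l'}(y,y')\to\eta^{k',l'}(x',y')$;
- **(i3)** $D_f^k(x)\to\bigvee_l\exists y\,\eta^{k,l}(x,y)$;
- **(i4)** $\eta^{k,l}(x,y)\wedge\eta^{k,l'}(x,y')\to E_g^{l,l'}(y,y')$;
- **(i5)** $\eta^{\bar k,\bar l}(x,y)\to\bigl(\varphi_f^{\bar k}(x)\leftrightarrow\varphi_g^{\bar l}(y)\bigr)$ for every formula $\varphi$, including sentences.

Here $\eta^{\bar k,\bar l}(x,y)=\bigwedge_i\eta^{k_i,l_i}(x_i,y_i)$. Two $i$-morphisms are *equivalent* if their corresponding formulas are equivalent in $T$.

### Operations

**(O1)** The identity $\mathrm{id}_T$ has one piece $0$ for each sort $\sigma$, with sort list $(\sigma)$ and domain formula $\top$. It translates each $R$ by itself.

**(O2)** Let $f:S\to T$ and $g:T\to U$. The pieces of $g\circ f$ for $\sigma$ are the pairs $(k,\bar l)$ with $k\in P^f_\sigma$ and $\bar l\in P^g_{\sigma_f^k}$. The sort list of $(k,\bar l)$ is the concatenation of those of the entries of $\bar l$. Put
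$$D_{g\circ f}^{(k,\bar l)}=(D_f^k)_g^{\bar l}\wedge D_g^{\bar l},\qquad R_{g\circ f}^{(k_1,\bar l_1),\dots,(k_n,\bar l_n)}=(R_f^{\bar k})_g^{\bar l_1\cdots\bar l_n}.$$

**(O3)** For bijections $\beta:P^f_\sigma\to P^{f'}_\sigma$ that preserve sort lists, put
$$\iota_\beta^{k,l}(x,y)=D_f^k(x)\wedge D_{f'}^l(y)\wedge E_{f'}^{\beta k,l}(x,y).$$
The identity 2-cells, associators and unitors are the following instances of $\iota_\beta$.

| 2-cell | $\beta$ |
|---|---|
| $\mathrm{id}_f:f\Rightarrow f$ | $k\mapsto k$ |
| $\mathsf a_{h,g,f}:(h\circ g)\circ f\Rightarrow h\circ(g\circ f)$ | $(k,((l_i,\bar m_i))_{i\le n})\mapsto((k,\bar l),\bar m_1\cdots\bar m_n)$ |
| $\lambda_f:\mathrm{id}_T\circ f\Rightarrow f$ | $(k,\bar 0)\mapsto k$ |
| $\rho_f:f\circ\mathrm{id}_S\Rightarrow f$ | $(0,k)\mapsto k$ |

**(O4)** Vertical composition is
$$(\eta\bullet\zeta)^{k,l}(x,y)=\bigvee_m\exists z\,\bigl(\zeta^{k,m}(x,z)\wedge\eta^{m,l}(z,y)\bigr).$$

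**(O5)** Let $\zeta:f\Rightarrow f'$ and $\eta:g\Rightarrow g'$, where $f,f':S\to T$ and $g,g':T\to U$. Let $p=(k,\bar l)$ and $q$ be pieces for $\sigma$ of $g\circ f$ and $g'\circ f'$ respectively. The horizontal composite $(\eta\star\zeta)^{p,q}(x,y)$ is
$$D_{g\circ f}^p(x)\wedge D_{g'\circ f'}^q(y)\wedge\bigvee_{k',\bar m,\bar l'}\exists v\,\exists w\,\Bigl[(\zeta^{k,k'})_g^{\bar l\bar m}(x,v)\wedge\eta^{\bar m,\bar l'}(v,w)\wedge E_{g'\circ f'}^{q,(k',\bar l')}(y,w)\Bigr].$$
Here $k'\in P^{f'}_\sigma$, and $\bar m$ and $\bar l'$ range over the $g$-pieces and the $g'$-pieces of the list $\sigma_{f'}^{k'}$.

That these operations are well defined is part of what we prove.

## 3. Charts

Let $f$ be a translation, $M$ a structure for its target language, and $N$ a structure for its source language. An *$f$-atlas on $N$ over $M$* is a family of maps, called *charts*,
$$c_k:D_f^k(M)\to N(\sigma)\qquad(k\in P^f_\sigma),$$
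whose images cover each $N(\sigma)$, and such that
$$N\models R(c_{\bar k}a)\iff M\models R_f^{\bar k}(a)\qquad\bigl(a\in D_f^{\bar k}(M)\bigr)\tag{1}$$
for every relation symbol $R$, including equality. Here $c_{\bar k}=c_{k_1}\times\dots\times c_{k_n}$, and the empty product is the identity of a one-point set. We regard charts as partial maps on tuples from $M$ and compose them as partial maps.

**Lemma 1.** *Equivalence (1) holds with any formula $\varphi$ in place of $R$.*

*Proof.* Use induction on $\varphi$. The atomic case is an instance of (1), and the connectives are immediate. For $\forall y\,\psi$, let $l$ range over the pieces for the sort of $y$, and $b$ over $D_f^l(M)$. Then $c_lb$ ranges over that whole sort of $N$, so the induction hypothesis for $\psi$ gives the claim. ∎

Fix theories $S$ and $T$ in the source and target languages. A *realisation* $F$ of $f$ assigns to each $M\models T$ a model $FM\models S$ together with an $f$-atlas on $FM$ over $M$.

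Equivalent translations have the same realisations. Conversely, by completeness, two translations with the same pieces and sort lists are equivalent if they have a common realisation. Realisations are class-sized, but each argument below needs only finitely many explicitly defined ones.

**Lemma 2.** *A translation $f$ is an interpretation $S\to T$ if and only if it has a realisation. Every realisation $F$ extends uniquely to a functor $\mathrm{Mod}(T)\to\mathrm{Mod}(S)$ satisfying*
$$(Fj)(c_ka)=c_k(ja)\tag{2}$$
*for all elementary $j:M\to M'$ and $a\in D_f^k(M)$.*

*Proof.* Suppose $F$ realises $f$, and let $\varphi\in S$. By Lemma 1, $\varphi_f$ holds in every model of $T$, so $T\vdash\varphi_f$.

Conversely, let $f$ be an interpretation and $M\models T$. The formulas $R_f^{\bar k}$ define relations on the sets $X_\sigma=\bigsqcup_kD_f^k(M)$. The theory $S$ proves that its sorts are non-empty and that equality is an equivalence relation respected by every $R$. The translations of these sentences hold in $M$. They say that each $X_\sigma$ is non-empty and that $E_f$ is an equivalence relation respected by every $R_f$.

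Let $f^*M$ be the quotient structure. The projections $\pi_k:D_f^k(M)\to X_\sigma/E_f$ form an atlas, so $f^*M\models S$ by Lemma 1. Thus $f^*$ is a realisation.

Finally, let $F$ be any realisation and let $j:M\to M'$ be elementary. Then $j$ preserves the domains of the charts, and Lemma 1 gives
$$FM\models\varphi(c_{\bar k}a)\iff M\models\varphi_f^{\bar k}(a)\iff M'\models\varphi_f^{\bar k}(ja)\iff FM'\models\varphi(c_{\bar k}ja).$$
Taking $\varphi$ to be equality shows that (2) defines a map. The general case shows that this map is elementary. Uniqueness and functoriality follow from (2), because the charts cover. ∎

Let $F$ and $G$, with charts $c$ and $d$, realise $f,g:S\to T$. A natural transformation $\theta:F\Rightarrow G$ *realises* a family of formulas $\eta$ if, in every $M\models T$,
$$M\models\eta^{k,l}(a,b)\iff c_ka\text{ and }d_lb\text{ are defined and }\theta_M(c_ka)=d_lb.\tag{3}$$
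This notion depends on the atlases as well as on the functors.

**Lemma 3.** *For any such $F$ and $G$, the family $\eta$ is an $i$-morphism $f\Rightarrow g$ if and only if some $\theta:F\Rightarrow G$ realises it. In that case $\theta$ and the equivalence class of $\eta$ determine each other.*

*Proof.* By soundness and completeness we may read (i1)–(i5) in each model $M$. Conditions (i1) and (i2) say that $\eta$ is the preimage under the charts of relations $\theta_M\subseteq FM(\sigma)\times GM(\sigma)$. These relations are unique because the charts cover. Conditions (i3) and (i4) then say that they are functions. By Lemma 1, (i5) says that these functions form an elementary embedding.

Naturality is automatic. If $\theta_M(c_ka)=d_lb$ and $j:M\to M'$ is elementary, then $M'\models\eta^{k,l}(ja,jb)$. By (2), this says that $\theta_{M'}(Fj(c_ka))=Gj(d_lb)$.

Finally, by (3), $\theta$ determines the extension of $\eta$ in every model, and hence its equivalence class. ∎

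## 4. The operations become strict

Write $1$ for an identity functor or identity transformation. We also use $\bullet$ and $\star$ for vertical and horizontal composition in $\mathbf{CAT}$.

**Lemma 4.** *Let $F,G,H$, with charts $c,d,e$, realise composable interpretations $f,g,h$.*

1. *The identity functor, with identity charts, realises $\mathrm{id}_T$.*
2. *The functor $FG$, with charts $c_kd_{\bar l}$, realises $g\circ f$.*
3. *With these atlases, the identity transformations*
$$F\Rightarrow F,\qquad F(GH)\Rightarrow(FG)H,\qquad F1\Rightarrow F,\qquad 1F\Rightarrow F$$
*realise $\mathrm{id}_f$, $\mathsf a_{h,g,f}$, $\lambda_f$ and $\rho_f$. Read backwards, they realise the corresponding $\iota_{\beta^{-1}}$.*
4. *If $s$ and $t$ realise $\zeta$ and $\eta$, and the target realisation of $s$ is the source realisation of $t$, then $t\bullet s$ realises $\eta\bullet\zeta$.*
5. *If $s:F\Rightarrow F'$ and $t:G\Rightarrow G'$ realise $\zeta$ and $\eta$, then $s\star t:FG\Rightarrow F'G'$ realises $\eta\star\zeta$.*

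*Proof.* Part 1 is immediate.

*Part 2.* Here $d_{\bar l}$ is taken over $M$ and $c_k$ over $GM$. The composites cover because both atlases do. By Lemma 1, the domain of $c_kd_{\bar l}$ is defined by $D_g^{\bar l}\wedge(D_f^k)_g^{\bar l}$. A product of composite charts has the form $c_{\bar k}d_{\bar l}$, with $\bar l=\bar l_1\cdots\bar l_n$. On its domain, Lemma 1 gives
$$FGM\models R(c_{\bar k}d_{\bar l}a)\iff GM\models R_f^{\bar k}(d_{\bar l}a)\iff M\models(R_f^{\bar k})_g^{\bar l}(a).$$
These are the formulas in (O2). The composite functor satisfies (2) because $F$ and $G$ do.

*Part 3.* Suppose two realisations have the same underlying functor, and their charts satisfy $c'_{\beta k}=c_k$. Then $\iota_\beta^{k,l}(a,b)$ says that $c_ka$ and $c'_lb$ are defined and equal. So the identity realises $\iota_\beta$, and symmetrically $\iota_{\beta^{-1}}$. This applies trivially to $\mathrm{id}_f$, $\lambda_f$ and $\rho_f$. It applies to the associator because
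$$c_k\circ\prod_i\bigl(d_{l_i}\circ e_{\bar m_i}\bigr)=\Bigl(c_k\circ\prod_id_{l_i}\Bigr)\circ\prod_ie_{\bar m_i}.$$

*Part 4.* Formula (O4) describes the composite of the two graphs, since the charts cover the middle structure.

*Part 5.* Let $c',d'$ be the charts of $F',G'$. Recall that $(s\star t)_M=F'(t_M)\circ s_{GM}$. Fix tuples $x,y$ in $M$ satisfying the two domain formulas in (O5), and put $z=c_kd_{\bar l}x$. The first two conjuncts in the bracket together say that
$$s_{GM}(z)=c'_{k'}(d_{\bar m}v),\qquad t_M(d_{\bar m}v)=d'_{\bar l'}w,$$
with all terms defined. Indeed, by (3), the second conjunct is the second equation. It ensures that $d_{\bar m}v$ is defined, so Lemma 1 and (3) turn the first conjunct into the first equation.

These equations have a solution $k',\bar m,\bar l',v,w$ because the charts cover. For every solution, (2) gives
$$(s\star t)_M(z)=F'(t_M)(c'_{k'}d_{\bar m}v)=c'_{k'}d'_{\bar l'}w.$$
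The last conjunct therefore says that the chart of $F'G'$ indexed by $q$ sends $y$ to $(s\star t)_M(z)$. This is (3). ∎

## 5. The bicategory and the pseudofunctor

**Proof of (a).** By Lemmas 2–4, the operations produce interpretations and $i$-morphisms. Equivalent inputs have the same realisations. Their outputs then have a common realisation, and so are equivalent. Thus the operations are well defined on classes.

Each bicategory axiom is an equation between two 2-cells built by (O1)–(O5) from given interpretations and $i$-morphisms. This covers:

- the category laws for $\bullet$;
- functoriality of $\star$;
- naturality of $\mathsf a,\lambda,\rho$, and their invertibility with inverses $\iota_{\beta^{-1}}$;
- the pentagon and triangle identities.

In each equation, the two sides have the same bracketed word of interpretations as source, and likewise as target.

Realise the given interpretations by Lemma 2 and the given $i$-morphisms by Lemma 3. Realise each bracketed word by the corresponding composite functor with its composite atlas. By Lemma 4, each side of the equation is realised by performing the same operations in $\mathbf{CAT}$, with the horizontal order reversed and with identities in place of $\mathsf a,\lambda,\rho$ and their proposed inverses.

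The two resulting transformations are equal, because $\mathbf{CAT}$ is a strict 2-category. By Lemma 3, the two 2-cells are equal. ∎

For example, both sides of the pentagon are realised by the identity transformation $F(G(HK))\Rightarrow((FG)H)K$.

**Proof of (b).** Take $f^*$ from the proof of Lemma 2. It depends only on the class of $f$. For $\eta:f\Rightarrow g$, let $\eta^*:f^*\Rightarrow g^*$ be its realisation. The assignment $\eta\mapsto\eta^*$ is injective on classes by Lemma 3, and functorial by Lemma 4.

Both $(g\circ f)^*$ and $f^*g^*$ realise $g\circ f$. Both $\mathrm{id}_T^*$ and $1$ realise $\mathrm{id}_T$. Define
$$\alpha_{g,f}:(g\circ f)^*\Rightarrow f^*g^*,\qquad\alpha_T:\mathrm{id}_T^*\Rightarrow1$$
to be the realisations of the identity 2-cells. The realisations in the opposite direction are their inverses. By (3), these maps are $\pi_{(k,\bar l)}a\mapsto\pi_k\pi_{\bar l}a$ and $\pi_0a\mapsto a$, which are the structure maps used in [Z].

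The remaining pseudofunctor axioms, for $f:S\to T$ and $\zeta,\eta$ as in (O5), are
$$\begin{aligned}
\alpha_{g',f'}\bullet(\eta\star\zeta)^*&=(\zeta^*\star\eta^*)\bullet\alpha_{g,f},\\
(\alpha_{g,f}h^*)\bullet\alpha_{h,g\circ f}\bullet\mathsf a_{h,g,f}^*&=1\bullet(f^*\alpha_{h,g})\bullet\alpha_{h\circ g,f},\\
\lambda_f^*&=1\bullet(f^*\alpha_T)\bullet\alpha_{\mathrm{id}_T,f},\\
\rho_f^*&=1\bullet(\alpha_Sf^*)\bullet\alpha_{f,\mathrm{id}_S}.
\end{aligned}$$
The three displayed identities are the transformations
$$f^*(g^*h^*)\Rightarrow(f^*g^*)h^*,\qquad f^*1\Rightarrow f^*,\qquad 1f^*\Rightarrow f^*,$$
which realise $\mathsf a_{h,g,f}$, $\lambda_f$ and $\rho_f$. With them inserted, the two sides of each equation run between the same realisations.

Every $\alpha$, whiskered or not, realises an identity 2-cell, by Lemma 4 and (a). Hence both sides of the four equations realise $\eta\star\zeta$, $\mathsf a_{h,g,f}$, $\lambda_f$ and $\rho_f$ respectively. They agree by Lemma 3. ∎

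## 6. Unification of sorts

Let $T$ have sorts $\sigma_1,\dots,\sigma_n$. The language of $T^u$ has one sort and unary predicates $Q_1,\dots,Q_n$. It also has an $m$-ary symbol $R^u$ for each non-equality symbol $R$ of arity $(\sigma_{i_1},\dots,\sigma_{i_m})$.

The translation $r_T$ gives $\sigma_i$ one piece, with domain $Q_i$. It sends $R$ to $R^u$ and equality to equality. The theory $T^u$ is axiomatised by the $r_T$-translations of the sentences of $T$, together with these *sorting axioms*:

- the $Q_i$ partition the universe into non-empty sets;
- $R^u\subseteq Q_{i_1}\times\dots\times Q_{i_m}$ for each $R$.

The translation $d_T$ in the other direction has $n$ pieces, the $i$-th being the whole sort $\sigma_i$. It translates equality by equality at the pieces $(i,i)$, the predicate $Q_i$ by $\top$ at $i$, and $R^u$ by $R$ at $(i_1,\dots,i_m)$. All its other relation formulas are $\bot$.

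**Proof of (c).** We first show that $T$ and $T^u$ are equivalent in $\mathrm{Th}^{\mathrm{pw}}$.

For $N$ satisfying the sorting axioms, let $AN$ have sorts $Q_i(N)$ and relations $R^u(N)$. The partial identity maps form an $r_T$-atlas. By Lemma 1, $N\models T^u$ if and only if $AN\models T$.

For $M\models T$, let $BM=\bigsqcup_iM(\sigma_i)$, with $Q_i$ the $i$-th summand and $R^u$ the copy of $R$. It satisfies the sorting axioms, and the injections $a\mapsto(i,a)$ form a $d_T$-atlas.

Erasing the tag, $(i,a)\mapsto a$, gives isomorphisms
$$\varepsilon_M:ABM\to M,\qquad\delta_N:BAN\to N.$$
In particular $BM\models T^u$. So $A$ and $B$ realise interpretations $r_T:T\to T^u$ and $d_T:T^u\to T$.

The isomorphisms $\varepsilon$ and $\delta$ are natural by (2). In charts, they and their inverses are defined by $x=y$ restricted to the chart domains, or by $\bot$ where a chart is empty. They therefore realise invertible 2-cells $d_T\circ r_T\Rightarrow\mathrm{id}_T$ and $r_T\circ d_T\Rightarrow\mathrm{id}_{T^u}$. Moreover,
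$$B\varepsilon=\delta B,\qquad\varepsilon A=A\delta.\tag{4}$$
Both sides of the first equation send $(i,(i,a))$ to $(i,a)$. Both sides of the second send $(i,a)$ to $a$.

The rest is the standard conjugation by an adjoint equivalence, which we spell out. For $f:S\to T$, put $f^u=r_T\circ(f\circ d_S)$, and act on 2-cells by whiskering. If $F$ realises $f$, then $B_SFA_T$ realises $f^u$. Dropping subscripts, define four invertible 2-cells by their realisations.

| 2-cell | realisation |
|---|---|
| $g^u\circ f^u\Rightarrow(g\circ f)^u$ | $BF\varepsilon GA$ |
| $(\mathrm{id}_T)^u\Rightarrow\mathrm{id}_{T^u}$ | $\delta$ |
| $f^u\circ r_S\Rightarrow r_T\circ f$ | $\varepsilon FA$ |
| $d_T\circ f^u\Rightarrow f\circ d_S$ | $BF\varepsilon$ |

By Lemma 4, these cells are obtained from those realised by $\varepsilon$ and $\delta$ using whiskering, associators and unitors. So they exist and do not depend on the choices of $F$ and $G$.

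We claim that the first two make $(-)^u$ a pseudofunctor, that the last two make $r$ and $d$ pseudonatural, and that $\varepsilon$ and $\delta$ give modifications. As in (a), it suffices to check the axioms in $\mathbf{CAT}$.

- Naturality of the tabulated cells in $f$ and $g$ is the interchange law.
- Consider the associativity axiom for $(-)^u$, the composition axioms for $r$ and $d$, and the modification axiom for $\varepsilon$. They say, respectively, that the two bracketed pairs in
$$BF(AB)G(AB)HA,\quad(AB)F(AB)GA,\quad BF(AB)G(AB),\quad(AB)F(AB)$$
can be cancelled by $\varepsilon$ in either order. This is again interchange.
- The unit axioms for $r$ and $d$ are the equations (4). Those for $(-)^u$ are their whiskerings $B\varepsilon FA=\delta BFA$ and $BF\varepsilon A=BFA\delta$.
- The modification axiom for $\delta$ is
$$(BFA\delta)\bullet(BF\varepsilon A)^{-1}\bullet(B\varepsilon FA)=\delta BFA.$$
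It follows from the preceding two equations.

Let $I$ denote the inclusion in (c). We have shown that $r:1\Rightarrow I\circ(-)^u$ is a pseudonatural equivalence with inverse $d$. The single-sorted theories form a full sub-bicategory, so restricting to them gives a pseudonatural equivalence $1\Rightarrow(-)^u\circ I$. ∎
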